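\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wone}{\mathsf{W}[1]}
\newcommand{\fbdd}{\operatorname{FBDD}}
\newcommand{\dec}{\operatorname{decDNNF}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{The Inapproximability of Read-Once Branching Program Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

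\begin{document}
\maketitle

\begin{abstract}
We study the \emph{minimization problem} for read-once branching programs, also called free binary decision diagrams (FBDDs). Given such a program with $N$ nodes, the goal is to find a smallest one for the same function. Sieling ruled out a polynomial time approximation scheme in 1999, which left open the possibility of a constant-factor approximation. We show that the problem is $\NP$-hard to approximate within a factor $N^{c}$, for an absolute constant $c>0$. Assuming $\FPT\neq\Wone$, we rule out the factor $N^{1-\varepsilon}$ for every $\varepsilon>0$. This exponent is optimal, since the input itself is an $N$-approximation.

Both results hold even when the input is an ordered program (OBDD) and the output is allowed to be a decision-DNNF circuit. Our main tool is a product construction that raises the width of a diagram to any desired power, although the diagram may choose its variable order adaptively.
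\end{abstract}

\section{Introduction}

Read-once branching programs are among the most basic models of space-bounded computation. Under the name \emph{free binary decision diagrams} (FBDDs), they also serve as a data structure for Boolean functions \cite{GM94,SW95,Weg00}. One can count their satisfying assignments in polynomial time, and test two of them for equivalence in randomized polynomial time \cite{BCW80}. The cost of these operations depends on the size of the diagram, so one would like to keep it small.

Formally, an \textbf{FBDD} is a directed acyclic graph with a root and two sinks, labelled $0$ and $1$. Every other node tests a variable and has one outgoing edge for each answer, and no path tests a variable twice. An FBDD is an \textbf{OBDD} if all its paths test the variables in one common order. Thus an FBDD may decide what to read next from what it has seen so far. This freedom can be worth an exponential factor.

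\begin{fact}[\cite{Bry91,SW95}]
The hidden weighted bit function on $n$ variables has FBDDs of size $O(n^2)$, while all its OBDDs have size $2^{\Omega(n)}$.
\end{fact}

Let $\fbdd(F)$ be the least number of nodes in an FBDD for $F$. We are interested in the following problem.

\begin{question}[FBDD minimization]\label{q:main}
Given an FBDD with $N$ nodes for a function $F$, how well can $\fbdd(F)$ be approximated in polynomial time?
\end{question}

Sieling showed that there is no approximation scheme unless $\mathsf{P}=\NP$ \cite{Sie02b}. For OBDDs he went further and ruled out every constant factor \cite{Sie02a}. To our knowledge, the first of these results has not been improved, and even a $2$-approximation for FBDDs has not been excluded. On the other side, returning the input gives the factor $N$.

\subsection{Our Results}

We show that the truth is polynomial in $N$. Our lower bounds apply to the more general \emph{decision-DNNF} circuits, which add conjunctions of variable-disjoint subcircuits to FBDDs. These circuits describe the traces of exhaustive-search model counters \cite{HD07}. We write $\dec(F)$ for the size of a smallest one, so that $\dec(F)\le\fbdd(F)$.

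\begin{theorem}\label{thm:np}
There is a constant $c>0$ for which the following is $\NP$-hard. Given an OBDD with $N$ nodes for a function $F$, and an integer $s$, distinguish between $\fbdd(F)\le s$ and $\dec(F)>N^{c}\cdot s$.
\end{theorem}

The constant $c$ that we obtain is small. Under the standard assumption of parameterized complexity, we get the best possible exponent.

\begin{theorem}[Refer Theorem~\ref{thm:w1}]\label{thm:w1-informal}
Suppose $\FPT\ne\Wone$, and fix $\varepsilon>0$ and $C\geq 1$. Given an OBDD with $N$ nodes for $F$, no polynomial time algorithm approximates $\fbdd(F)$ or $\dec(F)$ within a factor $N^{1-\varepsilon}$. Also, no such algorithm always outputs a decision-DNNF for $F$ of size at most $\fbdd(F)^{C}$.
\end{theorem}

Since an OBDD is an FBDD, this answers Question~\ref{q:main} up to the $\varepsilon$ in the exponent. It also has a consequence for learning, where the learner may use hypotheses of any polynomial size.

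\begin{corollary}[Refer Corollary~\ref{cor:learning}]
FBDDs cannot be learnt in polynomial time from membership and equivalence queries with decision-DNNF hypotheses, unless $\Wone$ has randomized fixed-parameter algorithms.
\end{corollary}

\subsection{Ideas behind our proofs}

The size of an OBDD is determined by the numbers of subfunctions at the prefixes of a single order. An FBDD has no such order. In particular, it can evaluate independent copies of a function one after another, so that taking copies does not multiply their widths. We deal with this in three steps.

\subsubsection*{Creating a cut}

Our basic function takes a vector $x$, which should be the indicator of an edge of a hypergraph, and a vector $z$. It accepts if $z$ passes a test attached to that edge. We do not give $z$ to the diagram directly. Instead we set $z=Ay$, where $A$ generates a good linear code.

Consider the moment at which a quarter of $y$ has been read. Whichever quarter it is, the diagram holds an almost uniformly random partial sum for $z$, and the final value of $z$ is still completely free. So every path has to cross a cut at which all of $z$ is ``in progress''. What remains to be chosen is which variables of $x$ to read before the cut.

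We make both extremes expensive. A diagram that reads too little of $x$ does not know which block of $z$ matters, and has to remember all of them. A diagram that reads too much of $x$ learns which of many tests applies, and has to remember that.

\subsubsection*{Taking powers}

We take the conjunction of $t$ copies, each with its own $x$, and derive all their $z$'s from the \emph{same} vector $y$. All copies then cross their cuts at the same moment, and the widths multiply.

The diagram may still tailor its treatment of one copy to what it saw in the others. We therefore prove the lower bound with a randomized adversary, who answers $0$ in each copy until a randomly chosen query, and answers $1$ there. We show that each node is reached at the cut with small probability (Lemma~\ref{lem:lower}).

\subsubsection*{Choosing the hypergraph}

For Theorem~\ref{thm:w1-informal}, the variables read before the cut must form a dominating set of a graph. Domination numbers $k$ and $K$ are hard to tell apart even when $K$ is an arbitrary computable function of $k$ \cite{KLM19}. The product turns these into sizes of roughly $k^t$ and $K^t$. We can afford a $t$ for which $K^t$ is a large power of the size of the graph, and then all overheads become negligible.

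For Theorem~\ref{thm:np}, we simulate a monotone circuit. The variables of a gate become cheap to read once the variables of suitable predecessors have been read. The width at the cut then tracks the minimum weight of a satisfying assignment, and we prove a polynomial gap for that quantity by hashing.

\section{Related works}

\paragraph{Ordered programs.} Finding an optimal order for an OBDD is $\NP$-hard \cite{BW96}, and so is approximating the optimal size within any constant \cite{Sie02a}. Bhargava, Dutta, Ghosh and Tengse \cite{BDGT24} proved $\NP$-hardness for the algebraic analogue of OBDDs. The technique of amplifying a gap by a product that raises the size or width to a power appears in \cite{Sie02a,BDGT24}. Their products are for models with one global order. Section~\ref{sec:reduction} supplies a product for models without one.

\paragraph{FBDDs and decision-DNNFs.} The closest earlier work is Sieling's \cite{Sie02b}. Besides excluding an approximation scheme, it shows that size-bounded FBDDs are not PAC-learnable unless $\NP=\mathsf{RP}$. Decision-DNNFs can be simulated by FBDDs of quasi-polynomial size \cite{BLRS13}. That loss exceeds our gaps, so we treat decision-DNNFs directly. The use of linear codes against read-restricted programs goes back to Okol'nishnikova \cite{Oko91}, and randomized adversaries of the kind we use are familiar from proof complexity \cite{Pud00}. For minimization problems whose input is a truth table, see \cite{GR24}.

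\paragraph{Decision trees.} Koch, Strassle and Tan combined the hardness of set cover, including its parameterized version, with XOR lemmas to prove lower bounds for learning decision trees \cite{KST23}. They later ruled out every constant factor for query learning of decision trees \cite{KST24}. Our use of dominating sets and products is in the same spirit. Their lower bounds concern trees, which cannot merge paths.

\paragraph{Monotone satisfying assignments.} The problem of finding a minimum-weight satisfying assignment of a monotone circuit or formula was studied in \cite{ABMP01,DS04}. Umans \cite{Uma99} obtained polynomial gaps for related minimum-weight problems using dispersers. We need the circuit itself to be free of negations, and give a self-contained proof of the gap we use (Lemma~\ref{lem:mmsa}).

\section{Preliminaries}

\subsubsection*{Notation}
\begin{itemize}
\item Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. We identify Boolean vectors with their supports.
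\item For a partial assignment $\alpha$, the subfunction $F|_\alpha$ is regarded as a function of all the variables that ignores the assigned ones.
\item For a matrix $A$ and a set $Y$ of column indices, $A_Y$ is the submatrix on these columns, and $y_Y$ is the corresponding part of a vector $y$.
\end{itemize}

\subsection{Basics about decision diagrams}

\begin{definition}[Decision-DNNF]
A \emph{decision-DNNF} is a rooted directed acyclic graph whose nodes are sinks labelled $0$ or $1$, decision nodes, and AND nodes. The \emph{variables of a node} are those tested at it or below it.

A decision node tests a variable $v$ that is not a variable of either of its two children, and computes $(\neg v\wedge g_0)\vee(v\wedge g_1)$, where $g_0,g_1$ are computed by the children. An AND node computes the conjunction of its children, whose sets of variables must be pairwise disjoint. The \emph{size} is the number of nodes. An FBDD is a decision-DNNF without AND nodes.
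\end{definition}

\subsection{Useful facts over $\F_2$}

We first describe the tests that will be attached to edges. For $\rho\ge4$, a \emph{colour} is a set $\chi\subseteq\F_2^\rho$ of odd size greater than $2^{\rho-1}$ whose elements sum to $0$. Let $\cC_\rho$ be the set of colours.

\begin{lemma}[Colours]\label{lem:colours}
Every colour is a proper subset of $\F_2^\rho$ that spans $\F_2^\rho$ affinely. A translate $\chi+s$ determines both the colour $\chi$ and the vector $s$. Further, for every $L\geq2$ one can list $L$ distinct colours in time $\poly(L)$, for some $\rho$ with $2^\rho\le\max(16,4\log L)$.
\end{lemma}
\begin{proof}
A colour has odd size, so it is a proper subset. It has more than half of the points, so it lies in no affine hyperplane. The elements of $\chi+s$ sum to $s$, which gives the second claim.

By complementation, there are $2^{2^\rho-2}$ sets of odd size greater than $2^{\rho-1}$. Exactly one of the $2^\rho$ distinct translates of such a set has sum $0$. Hence $|\cC_\rho|=2^{2^\rho-\rho-2}\ge2^{2^{\rho-1}}$. Take the least $\rho\ge4$ with $2^{\rho-1}\ge\log L$, and enumerate all subsets of $\F_2^\rho$.
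\end{proof}

\begin{lemma}[The matrix]\label{lem:matrix}
Given $D$, one can construct in time $\poly(D)$ a matrix $A\in\F_2^{D\times\ell}$, where $\ell=O(D^2)$ is a multiple of $4$, such that the following hold for all $Y\subseteq[\ell]$.
\begin{enumerate}
\item If $|Y|\ge3\ell/4$, then the map $y_Y\mapsto\big(A_Yy_Y,\ \sum_{i\in Y}y_i\big)$ is onto $\F_2^D\times\F_2$.
\item If $|Y|\ge\ell/4$ and $y$ is uniformly random, then any $d$ specified coordinates of $A_Yy_Y$ take specified values with probability at most $4\cdot2^{-d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use small-bias sets \cite{NN93}. By \cite{AGHP92}, one can construct in polynomial time a multiset of $O(D^2)$ vectors $a\in\F_2^D$ such that $|\mathbb{E}_a(-1)^{\langle u,a\rangle}|\le1/10$ for every $u\ne0$. Let the columns of $A$ be these vectors, each repeated four times.

An affine hyperplane contains at most a $0.55$ fraction of the columns. So the rows of $A_Y$ and the all-ones row are linearly independent when $|Y|\geq 3\ell/4$, which proves the first item.

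Let $U$ be a $3$-dimensional subspace. The fraction of columns in $U^\perp$ is
\[
\frac18\sum_{u\in U}\mathbb{E}_a(-1)^{\langle u,a\rangle}\le\frac18+\frac1{10}<\frac14 .
\]
So $A_Y$ has rank at least $D-2$ when $|Y|\ge\ell/4$. Any $d$ of its rows then have rank at least $d-2$, which proves the second item.
\end{proof}

\section{From coloured hypergraphs to decision diagrams}\label{sec:reduction}

This section contains the reduction that underlies both of our hardness results. Its input is the following object.

\begin{definition}[Coloured hypergraphs and links]
A \emph{coloured hypergraph} $\cH$ with parameters $(q,\rho)$ consists of a set $X$ of variables and a nonempty family $\cE$ of distinct subsets of $X$, called edges. Each edge $E$ has a \emph{class} $b(E)\in[q]$ and a colour $\chi(E)\in\cC_\rho$. The pair $(b(E),\chi(E))$ is its \emph{label}. For $a\subseteq R\subseteq X$, let
\[
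\link(R,a):=\big\{\,(E\setminus R,\ b(E),\ \chi(E))\ :\ E\in\cE,\ E\cap R=a\,\big\}.
\]
\end{definition}

The link describes the edges that remain possible after reading the variables in $R$ and finding ones exactly at $a$. The next two definitions capture the easy and the hard instances.

\begin{definition}[Summaries]
Consider a decision tree over $X$. Each leaf has a set $R$ of queried variables and a set $a$ of those that were answered $1$. The \emph{type} of the leaf is the pair $(R,\link(R,a))$. The tree is a \emph{$w$-summary} of $\cH$ if the link at each leaf involves at most one class, and the leaves with nonempty links have at most $w$ different types.
\end{definition}

\begin{definition}[Resistance]\label{def:resistant}
A \emph{marking rule} assigns to every sequence $(v_1,\dots,v_r)$ of distinct variables either nothing, or an edge that contains $v_r$ and none of $v_1,\dots,v_{r-1}$. In the second case we say that $v_r$ is \emph{marked with} that edge, in this sequence and in all its extensions.

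We call $\cH$ \emph{$T$-resistant} if it has a marking rule such that every sequence satisfies the following.
\begin{enumerate}
\item[(R1)] If fewer than $T$ of its variables are marked, then every class has an edge disjoint from the sequence.
\item[(R2)] If two distinct variables $v,v'$ are marked with $E,E'$, then $\link(R,E\cap R)\ne\link(R,E'\cap R)$ for every $R\subseteq X$ containing $v$ and $v'$.
\end{enumerate}
\end{definition}

We now define the function. For $x\in\{0,1\}^X$ and $z=(z_1,\dots,z_q)\in(\F_2^\rho)^q$, let $f(x,z)=1$ if and only if $x$ is an edge $E$ and $z_{b(E)}\in\chi(E)$. Given $t\ge1$, take the matrix $A$ of Lemma~\ref{lem:matrix} for $D=tq\rho$, and split it into $t$ matrices $A^1,\dots,A^t$ with $q\rho$ rows each. For $x^1,\dots,x^t\in\{0,1\}^X$ and $y\in\{0,1\}^\ell$, set
\[
F_{\cH,t}(x^1,\dots,x^t,y):=\big[\text{the total number of ones is even}\big]\ \wedge\ \bigwedge_{j=1}^t f(x^j,A^jy).
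\]
We refer to the variables $x^j$ as \emph{copy $j$}.

\begin{theorem}[The reduction]\label{thm:reduction}
Let $F=F_{\cH,t}$ and $P:=4(\ell+2t|X||\cE|)$, where $\ell=O((tq\rho)^2)$ is as above.
\begin{enumerate}
\item If $\cH$ has $m$ distinct labels, then an OBDD for $F$ of size at most $P\,(2^\rho m)^t$ can be constructed in time polynomial in this bound.
\item If $\cH$ has a $w$-summary, then $\fbdd(F)\le P\,(2^\rho w)^t$.
\item If $\cH$ is $T$-resistant and $T\le2^{q\rho}$, then $\dec(F)\ge\frac14(T/2)^t$.
\end{enumerate}
\end{theorem}

The first two items are proved in Section~\ref{sec:upper}. The third is Lemma~\ref{lem:lower}.

\subsection{Constructing the diagrams}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}, items 1 and 2]
Take a $w$-summary, and replace every node with an empty link by the $0$-sink. Each remaining internal node lies on the path followed by some edge, so there are at most $B:=|X||\cE|$ of them. The FBDD keeps the parity of the ones seen so far, and works in three phases.
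\begin{enumerate}
\item For $j=1,\dots,t$, it runs the summary on $x^j$ and remembers only the type of the leaf. This type specifies a single class $b_j$. The phase uses at most $2tBw^t$ nodes.
\item It reads $y$ in order, and maintains the partial sums of the $t$ blocks $(A^jy)_{b_j}\in\F_2^\rho$. This uses at most $2\ell(2^\rho w)^t$ nodes.
\item For $j=1,\dots,t$, it reads the rest of $x^j$ with a tree of at most $B$ nodes. This tree either rejects or identifies an entry of the link, and in the latter case the FBDD checks that $(A^jy)_{b_j}$ lies in the colour of that entry. The phase uses at most $2tB(2^\rho w)^t$ nodes.
\end{enumerate}
It accepts if all checks pass and the parity is even. A type includes the set of variables that were read in the first phase, so no path reads a variable twice. Adding the two sinks gives item 2.

For item 1, use the tree that reads all of $X$ in a fixed order. A nonempty link at a leaf is a single entry $(\emptyset,b,\chi)$, so this is an $m$-summary. The resulting diagram is ordered, and its nodes can be listed directly.
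\end{proof}

\subsection{What a subfunction remembers}

Let $\alpha$ be a partial assignment to the variables of $F$. Let $R_j$ be the set of assigned variables of copy $j$, let $a_j\subseteq R_j$ be those set to $1$, and let $Y$ index the assigned variables of $y$. The \emph{$j$th link} of $\alpha$ is $\link(R_j,a_j)$. Its \emph{$j$th partial sum} is $s^j:=A^j_Yy_Y\in(\F_2^\rho)^q$.

We call $\alpha$ \emph{open} if $|Y|\le\ell/4$ and all its $t$ links are nonempty. For open $\alpha$, the unassigned part of $y$ can give $Ay$ and the parity any desired values, by Lemma~\ref{lem:matrix}. Hence $F|_\alpha$ is satisfiable. Flipping any unassigned variable in a satisfying assignment violates the parity condition. So \emph{the variables on which $F|_\alpha$ depends are exactly the unassigned ones}.

\begin{lemma}\label{lem:remember}
For open $\alpha$, the function $F|_\alpha$ determines the set of assigned variables and all $t$ links. It also determines $s^j_b$ for every $j$ and every class $b$ that occurs in the $j$th link.
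\end{lemma}
\begin{proof}
The assigned variables are determined by the remark above. Write $\bar Y=[\ell]\setminus Y$. Map each satisfying assignment of $F|_\alpha$ to the tuple whose $j$th entry consists of the unassigned part of $x^j$ and the vector $A^j_{\bar Y}y_{\bar Y}$. By Lemma~\ref{lem:matrix}, the image is $Z_1\times\dots\times Z_t$, where
\[
Z_j=\big\{(E\setminus R_j,\ z)\ :\ E\in\cE,\ E\cap R_j=a_j,\ z_{b(E)}\in\chi(E)+s^j_{b(E)}\big\}.
\]
Every factor is nonempty, so $F|_\alpha$ determines each $Z_j$.

Distinct edges in this description have distinct sets $E\setminus R_j$. For one such set, the vectors $z$ paired with it are constrained in exactly one block, because a colour is a nonempty proper subset. This reveals $b(E)$ and the translate $\chi(E)+s^j_{b(E)}$. By Lemma~\ref{lem:colours}, the translate reveals $\chi(E)$ and $s^j_{b(E)}$.
\end{proof}

The next lemma shows that AND nodes cannot be used to avoid the cut.

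\begin{lemma}\label{lem:nosplit}
Let $\alpha$ be open, and suppose $F|_\alpha=g_1\wedge g_2$, where $g_1$ and $g_2$ are functions on disjoint sets of unassigned variables. Then one of these two sets contains all the unassigned variables of $y$.
\end{lemma}
\begin{proof}
Since $F|_\alpha$ depends on all unassigned variables, the two sets partition $\bar Y$ into $Y_1$ and $Y_2$. Fix the $x$-part of some satisfying assignment, and let $S\subseteq\F_2^{\bar Y}$ be the set of its satisfying completions. Then $S=S_1\times S_2$ with $S_i\subseteq\F_2^{Y_i}$. All vectors in $S$ have the same parity $\pi$. It follows that $\sum_{i\in Y_1}y_i$ is constant on $S$.

On the other hand, $S$ is the preimage of a set $Z\times\{\pi\}$ under the surjective linear map of Lemma~\ref{lem:matrix}. Here $Z$ is a product of $tq$ sets, each of which is either $\F_2^\rho$ or a translate of a colour. So $Z$ spans $\F_2^D$ affinely, and the affine span of $S$ is the whole hyperplane $\sum_{i\in\bar Y}y_i=\pi$. The only linear forms that are constant on this hyperplane are $0$ and $\sum_{i\in\bar Y}y_i$. Thus $Y_1=\emptyset$ or $Y_1=\bar Y$.
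\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
If $\cH$ is $T$-resistant and $T\le2^{q\rho}$, then every decision-DNNF for $F_{\cH,t}$ has at least $\frac14(T/2)^t$ nodes.
\end{lemma}
\begin{proof}
Fix a decision-DNNF for $F=F_{\cH,t}$, and a marking rule as in Definition~\ref{def:resistant}. We describe a random walk from the root, and show that it is unlikely to stop at any given node.

\paragraph{The adversary.} Choose $y^*\in\{0,1\}^\ell$ and $\iota_1,\dots,\iota_t\in[T]$ independently and uniformly. Queries to $y$ are answered according to $y^*$. For each $j$, the adversary applies the marking rule to the sequence of variables queried in copy $j$. It answers $0$ until the $\iota_j$th marked variable is queried, and until then we call the copy \emph{dormant}. If that variable is marked with $E$, then this query and all later queries in copy $j$ are answered according to the indicator of $E$. This agrees with the earlier answers, since $E$ avoids the earlier variables.

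A dormant copy has fewer than $T$ marked variables. By (R1), its link contains all $q$ classes. The link of any other copy contains the entry of its edge $E$. So the assignment is open as long as at most $\ell/4$ variables of $y$ have been queried.

\paragraph{The walk.} We maintain a node $u$ and an open assignment $\alpha$, such that $u$ computes $F|_\alpha$ and no variable of $u$ is assigned. We start at the root with the empty assignment. We stop as soon as exactly $\ell/4$ variables of $y$ are assigned. Since $F|_\alpha$ is not constant, $u$ is never a sink.

At a decision node, we query its variable and move to the child given by the answer. At an AND node, Lemma~\ref{lem:nosplit} gives a child $u'$ whose variables include all the unassigned variables of $y$. We query the variables of all the other children, in a fixed order, and move to $u'$. These queries are all to $x$-variables, so the new assignment is open and its subfunction is satisfiable. The other children therefore evaluate to $1$, and $u'$ computes the new subfunction.

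\paragraph{The probability of stopping at a node.} Fix a node $u$ and a set $J\subseteq[t]$. Call a run \emph{good} if it stops at $u$, and $J$ is the set of copies that are dormant at that time. We claim that
\begin{equation}\label{eq:good}
\Pr[\text{the run is good}]\ \le\ 4\cdot2^{-q\rho|J|}\cdot T^{-(t-|J|)}.
\end{equation}

By Lemma~\ref{lem:remember}, all good runs end with the same sets $Y,R_1,\dots,R_t$ and the same links. For $j\in J$ the $j$th link contains all classes, so they also end with the same partial sum $s^j=A^j_Yy^*_Y$. By Lemma~\ref{lem:matrix}, this confines $y^*$ to a set of probability at most $4\cdot2^{-q\rho|J|}$.

Now fix $y^*$ and $(\iota_j)_{j\in J}$. It suffices to show that at most one choice of $(\iota_j)_{j\notin J}$ gives a good run. Suppose that two different choices do. The two runs cannot receive identical answers throughout, because $\iota_j$ can be read off from the first answer $1$ in copy $j$. Consider the first query at which their answers differ. It belongs to a copy $j\notin J$. That copy was dormant in both runs just before the query, since otherwise both would be following the same edge.

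So the queried variable $v$ is marked with an edge $E$, and one run starts to follow $E$ at this point. The other run answers $0$, and later starts to follow an edge $E'$ at a marked variable $v'$. In the query sequence of this second run, $v$ and $v'$ are marked with $E$ and $E'$, and both belong to $R_j$. The final $j$th links of the two runs are $\link(R_j,E\cap R_j)$ and $\link(R_j,E'\cap R_j)$. They differ by (R2), which is a contradiction. This proves \eqref{eq:good}.

Summing \eqref{eq:good} over $J$, the walk stops at $u$ with probability at most
\[
4\,\big(2^{-q\rho}+T^{-1}\big)^t\le4\,(2/T)^t.
\]
The walk always stops at some node, and the lemma follows.
\end{proof}

\section{$\NP$-hardness within a polynomial factor}\label{sec:np}

We prove Theorem~\ref{thm:np} in two steps. We first obtain a polynomial gap for the weight of satisfying assignments of monotone circuits, and then convert circuits into coloured hypergraphs. Our monotone circuits consist of input nodes, constants, and AND and OR gates of fan-in two. The \emph{weight} of an assignment is its number of true inputs.

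\subsection{A gap for monotone circuits}

\begin{lemma}\label{lem:mmsa}
Given a 3-CNF $\varphi$ with $n$ variables and between $1$ and $n$ clauses, one can construct in polynomial time a monotone circuit and an integer $k$ with the following properties. The circuit has at least $nk$ inputs. If $\varphi$ is satisfiable, the circuit accepts an assignment of weight $k$. Otherwise, it accepts no assignment of weight less than $nk$.
\end{lemma}
\begin{proof}
Choose a prime $p$ with $16n^5<p\le32n^5$, and let $k=np$ and $r=2n^2$. We use the following \emph{statistics} of a string $w\in\{0,1\}^i$, for $0\le i\le n$. All of them take values in $\F_p$.
\begin{itemize}
\item For $\gamma\in\F_p$, the hash $h_\gamma(w):=\sum_{j\le i}w_j\gamma^j$. Two distinct strings of the same length collide for at most $n$ values of $\gamma$.
\item For a clause $C$, the bit $s_C(w)$, which says whether setting the first $i$ variables to $w$ makes some literal of $C$ true.
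\end{itemize}
Every statistic $\sigma$ is $0$ on the empty string. It also has an efficiently computable update rule $U_{\sigma,i}:\F_p\times\{0,1\}\to\F_p$, with $\sigma(w\beta)=U_{\sigma,i}(\sigma(w),\beta)$ for $w\in\{0,1\}^{i-1}$ and a bit $\beta$.

The inputs of the circuit are $I_i(\gamma,c)$, for $i\in[n]$ and $\gamma,c\in\F_p$. There are $np^2\ge nk$ of them. For all statistics $\sigma,\sigma'$ and values $a,a'\in\F_p$, let $G_0(\sigma,\sigma';a,a')$ be the constant $[a=a'=0]$. For $i\in[n]$, define
\begin{align*}
Q_i(\sigma,\sigma';a,a')&:=\bigvee_{\substack{a_0,a_0',\beta\ :\ U_{\sigma,i}(a_0,\beta)=a,\\ U_{\sigma',i}(a_0',\beta)=a'}}G_{i-1}(\sigma,\sigma';a_0,a_0'),\\
G_i(\sigma,\sigma';a,a')&:=\bigwedge_{\gamma\in\F_p}\ \bigvee_{c\in\F_p}\Big(I_i(\gamma,c)\wedge Q_i(\sigma,h_\gamma;a,c)\wedge Q_i(\sigma',h_\gamma;a',c)\Big).
\end{align*}
The output is $\bigwedge_{\gamma}\bigvee_{c}\bigwedge_{C}G_n(h_\gamma,s_C;c,1)$. Expanding into gates of fan-in two gives a circuit of size $\poly(n)$.

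\paragraph{Completeness.} Let $w$ satisfy $\varphi$, and let $w_{\le i}$ be its prefix of length $i$. Set exactly the $k$ inputs $I_i(\gamma,h_\gamma(w_{\le i}))$ to true. By induction on $i$, both $Q_i$ and $G_i$ are true at $(\sigma,\sigma';\sigma(w_{\le i}),\sigma'(w_{\le i}))$ for all $\sigma,\sigma'$. So the output is true.

\paragraph{Soundness.} Fix an assignment of weight less than $nk=pr/2$. We construct sets $\cL_i\subseteq\{0,1\}^i$ of size at most $r$ with the following property: whenever $G_i(\sigma,\sigma';a,a')$ is true, some $w\in\cL_i$ has $\sigma(w)=a$ and $\sigma'(w)=a'$. Let $\cL_0$ consist of the empty string.

Given $\cL_{i-1}$, let $\cL'=\cL_{i-1}\times\{0,1\}$. By the definition of $Q_i$, the same property holds for $Q_i$ and $\cL'$. The hash $h_\gamma$ fails to be injective on $\cL'$ for at most $n\binom{2r}{2}<8n^5<p/2$ values of $\gamma$. Fewer than $p/2$ values of $\gamma$ have more than $r$ true inputs $I_i(\gamma,\cdot)$. Choose a $\gamma_i$ of neither kind, and let
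\[
\cL_i:=\{w\in\cL' : I_i(\gamma_i,h_{\gamma_i}(w))\text{ is true}\}.
\]
Then $|\cL_i|\le r$. Suppose that $G_i(\sigma,\sigma';a,a')$ is true, and consider its conjunct for $\gamma_i$. It gives a value $c$ with $I_i(\gamma_i,c)$ true, and strings $w,w'\in\cL'$ with $\sigma(w)=a$, $\sigma'(w')=a'$ and $h_{\gamma_i}(w)=h_{\gamma_i}(w')=c$. By injectivity $w=w'$, and this string lies in $\cL_i$, as required.

Finally, suppose that the output is true, and consider its conjunct for $\gamma_n$. There is a value $c$ such that every clause is satisfied by some string in $\cL_n$ with hash $c$. Only one string in $\cL_n$ has that hash, so $\varphi$ is satisfiable.
\end{proof}

\subsection{Simulating a circuit}

\begin{lemma}\label{lem:circuit}
Given a monotone circuit with $M\ge16$ nodes and an integer $2\le K\le M$, one can construct in polynomial time a coloured hypergraph $\cH$ with $q=\lceil\log(KM)\rceil$ and $2^\rho=O(\log M)$ such that the following hold.
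\begin{enumerate}
\item If the circuit accepts an assignment of weight at most $k$, where $k\geq1$, then $\cH$ has a $3kM$-summary.
\item If it accepts no assignment of weight less than $K$, then $\cH$ is $KM$-resistant.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=KM$. We treat constants as gates, and describe each gate by its \emph{guards}. These are sets of earlier nodes, such that the gate is true if and only if every guard contains a true node. Thus $u\wedge u'$ has the guards $\{u\}$ and $\{u'\}$, while $u\vee u'$ has the single guard $\{u,u'\}$. The constant $1$ has no guards, and the constant $0$ has the guard $\emptyset$. Add $q$ new gates $o_1,\dots,o_q$, each with the output node as its only guard. By convention, we also give each input node the guard $\emptyset$.

Every node $g$ gets a \emph{bundle} of variables $x_{g,a}$. The bundle of an input has $M$ variables, and the bundle of a gate has $T$. Using Lemma~\ref{lem:colours}, choose distinct colours $\chi_0$ and $\chi_{g,a}$, one for each variable. There are two kinds of edges.
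\begin{itemize}
\item For each variable $x_{g,a}$ and each guard of $g$, take all sets consisting of $x_{g,a}$ and one variable from the bundle of each node in that guard. These edges have class $1$ and colour $\chi_{g,a}$.
\item For each $b\in[q]$ and each $a$, take the singleton $\{x_{o_b,a}\}$, with class $b$ and colour $\chi_0$.
\end{itemize}
An edge meets each bundle at most once, and its last node in topological order is the node $g$ or $o_b$ that defines it. So the labels are well defined. Guards have at most two nodes, so $\cH$ has size $\poly(M)$.

\paragraph{The summary.} Fix an accepted assignment of weight at most $k$. Go through the true nodes in topological order, and query the entire bundle of each. Stop after the first bundle that contains a $1$. If it contains more than one, the link is empty. The other leaves are as follows.
\begin{itemize}
\item The tree stops at an input. There are at most $kM$ such leaves, and their links involve only class $1$.
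\item The tree stops at a gate $g$, with $x_{g,a}=1$. Every guard of $g$ contains a true node, whose bundle was found to be all zero. So no edge of colour $\chi_{g,a}$ survives. The other edges through $x_{g,a}$ are symmetric in $a$, so the type of the leaf depends only on $g$. Its link involves only class $b$ if $g=o_b$, and only class $1$ otherwise. This gives at most $M+q$ types.
\item All answers are $0$. Every $o_b$ is true and has been read, so only edges of class $1$ survive.
\end{itemize}
Since $q+1\le M$, there are at most $kM+M+q+1\le3kM$ types.

\paragraph{Resistance.} Mark a variable $x_{g,a}$ whenever some edge of colour $\chi_{g,a}$ avoids all earlier variables of the sequence, and mark it with the first such edge in a fixed order. Note that every edge of this colour contains $x_{g,a}$.

For (R2), suppose that $v=x_{g,a}$ is marked with $E$, and a later variable is marked with $E'$. Then $v\notin E'$. If $v\in R$, the colour $\chi_{g,a}$ occurs in $\link(R,E\cap R)$ but not in $\link(R,E'\cap R)$.

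For (R1), take a sequence with fewer than $T$ marked variables. Call a node \emph{finished} if its entire bundle appears in the sequence. Every variable of an input that appears is marked, with a singleton edge. So fewer than $T/M=K$ inputs are finished, and the circuit rejects the assignment that makes exactly these inputs true.

We claim that every finished gate $g$ is true under this assignment. Its bundle has $T$ variables, so one of them, say $x_{g,a}$, is unmarked. Every guard of $g$ must then contain a finished node. Otherwise we could pick a variable outside the sequence from each bundle of that guard, and obtain an edge that would mark $x_{g,a}$. The claim follows by induction along the topological order.

Hence no $o_b$ is finished. So each class $b$ has a singleton edge disjoint from the sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
We reduce from 3-SAT. By adding unused variables, we may assume that the number $n$ of variables is large and is at least the number of clauses. Apply Lemma~\ref{lem:mmsa}, and then Lemma~\ref{lem:circuit} with $K=nk$. This gives a hypergraph $\cH$ of size $\poly(n)$ with $2^\rho=O(\log n)$ and $KM\le2^{q\rho}$.

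There is an absolute constant $c_1\in\mathbb{N}$ such that, for each fixed $t$ and all large $n$, the quantity $P$ of Theorem~\ref{thm:reduction} is at most $n^{c_1}$. Fix $t=2c_1+4$. Output the OBDD for $F=F_{\cH,t}$ given by that theorem, together with $s:=P\,(3kM2^\rho)^t$. The size $N$ of the OBDD is at most $n^{c_2}$, for an absolute constant $c_2$.

If the formula is satisfiable, then $\fbdd(F)\le s$. If it is not, then for large $n$,
\[
\frac{\dec(F)}{s}\ \ge\ \frac{(nkM/2)^t}{4P\,(3kM2^\rho)^t}\ =\ \frac1{4P}\Big(\frac{n}{6\cdot2^\rho}\Big)^t\ \ge\ \frac{n^{t/2}}{4n^{c_1}}\ >\ n\ \ge\ N^{1/c_2}.\qedhere
\]
\end{proof}

\section{Hardness within $N^{1-\varepsilon}$}\label{sec:w1}

The summaries of Lemma~\ref{lem:circuit} have polynomially many types, which limits the exponent that we get from them. In this section the number of types depends only on a parameter. Let $\gamma(G)$ denote the size of a smallest dominating set of a graph $G$. We use the following result of Karthik C.~S., Laekhanukit and Manurangsi.

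\begin{theorem}[\cite{KLM19}; see also {\cite[Section 3.1.2]{FKLM20}}]\label{thm:klm}
Suppose $\FPT\ne\Wone$, and let $K(\cdot)$ and $g(\cdot)$ be computable functions with $K(k)>k$. No algorithm running in time $g(k)\cdot\poly(n)$ can distinguish, given $k$ and an $n$-vertex graph $G$, between $\gamma(G)\le k$ and $\gamma(G)\ge K(k)$.
\end{theorem}

Our main statement is the following.

\begin{theorem}\label{thm:w1}
Suppose $\FPT\ne\Wone$, and fix $0<\delta<1/2$. No polynomial time algorithm solves the following problem. The input is an integer $S$ in unary, and an OBDD of size at most $S^{1+\delta}$ for a function $F$ of at most $S^\delta$ variables. The task is to distinguish between $\fbdd(F)\le S^\delta$ and $\dec(F)\ge S^{1-\delta}$.
\end{theorem}

It rests on a reduction from domination to coloured hypergraphs.

\begin{lemma}\label{lem:domination}
Given an $n$-vertex graph $G$ and an integer $16\le K\le n$, one can construct in polynomial time a coloured hypergraph $\cH$ with $q=\lceil\log K\rceil$ and $2^\rho\le4\log K$. It has $qK$ labels, at most $n^3$ edges and at most $2n^3$ variables, and satisfies the following.
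\begin{enumerate}
\item If $\gamma(G)\le k$, then $\cH$ has a $qk$-summary.
\item If $\gamma(G)\ge K$, then $\cH$ is $K$-resistant.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $K$ colours by Lemma~\ref{lem:colours}. There is a variable $x_{b,v}$ for each class $b\in[q]$ and each vertex $v$. For each class $b$, vertex $u$ and chosen colour $\chi$, there is a \emph{private} variable $\pi_{b,u,\chi}$ and an edge
\[
E_{b,u,\chi}:=\{x_{b,v} : v=u\text{ or $v$ is adjacent to }u\}\ \cup\ \{\pi_{b,u,\chi}\},
\]
with class $b$ and colour $\chi$.

\paragraph{The summary.} Let $H$ be a dominating set of size at most $k$. Query the variables $x_{b,v}$ with $b\in[q]$ and $v\in H$ in turn, and stop at the first $1$. If it is found at $x_{b,v}$, the link involves only class $b$. If there is none, the link is empty. This is a $qk$-summary.

\paragraph{Resistance.} Consider the edges that contain the current variable, avoid all earlier variables, and have a colour not used by any earlier mark. If there is such an edge, mark the current variable with the first one in a fixed order.

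For (R1), take a sequence with fewer than $K$ marked variables. Some chosen colour $\chi$ is never used by a mark. Suppose that the sequence meets all edges of a class $b$. Then for each $u$, the first variable of the sequence that lies in $E_{b,u,\chi}$ is marked. Replace each such variable $x_{b,v}$ by $v$, and each such variable $\pi_{b,u,\chi}$ by $u$. We obtain a dominating set of size less than $K$, a contradiction.

For (R2), suppose that $v$ is marked with $E$ and a later variable is marked with $E'$, and let $v\in R$. Then $\chi(E)\ne\chi(E')$ and $v\in E\setminus E'$. Let $\pi$ be the private variable of $E$.
\begin{itemize}
\item If $\pi\in R$, then $\link(R,E\cap R)$ consists of the entry of $E$ alone. It lacks the colour $\chi(E')$, which occurs in $\link(R,E'\cap R)$.
\item If $\pi\notin R$, then $\link(R,E\cap R)$ has an entry containing $\pi$. Only $E$ can give such an entry, and $E\cap R\ne E'\cap R$. So $\link(R,E'\cap R)$ has none.
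\end{itemize}
In both cases the links differ.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
Let $\eta=\delta/2$, which we may assume to be rational, and let $a=\lceil7/\eta\rceil$. Let $K=K(k)$ be the least integer $K\ge16$ with
\[
4k\log K\cdot\lceil\log K\rceil\le K^\eta .
\]
This is a computable function of $k$, and $K(k)>k$. Consider an instance $(G,k)$ of the problem in Theorem~\ref{thm:klm}. If $n$ is smaller than $K$, or than a suitable constant depending on $\delta$, we solve it by brute force.

Otherwise, let $\cH$ be given by Lemma~\ref{lem:domination}. Let $t$ be the least integer with $K^t\ge n^a$, and put $S:=K^t$ and $F:=F_{\cH,t}$. Then $S\le n^{a+1}$ and $t\le a\log n+1$. Since $\ell$ is polylogarithmic in $n$ and $|X||\cE|\le2n^6$, we have $P\le n^7\le S^\eta$. The number of variables of $F$ is $\ell+t|X|\le P$. Our choice of $K$ gives $2^\rho qk\le K^\eta$, and in particular $2^t\le S^\eta$. Also $K\le2^{q\rho}$. Theorem~\ref{thm:reduction} now yields the following.
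\begin{itemize}
\item We can construct an OBDD for $F$ of size at most $P\,(2^\rho qK)^t\le S^{1+2\eta}$.
\item If $\gamma(G)\le k$, then $\fbdd(F)\le P\,(2^\rho qk)^t\le S^{2\eta}$.
\item If $\gamma(G)\ge K$, then $\dec(F)\ge\frac14(K/2)^t\ge S^{1-2\eta}$.
\end{itemize}
The construction takes time $n^{O(a)}$, and $a$ does not depend on $k$. A polynomial time algorithm for the stated problem would therefore contradict Theorem~\ref{thm:klm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1-informal}]
We may assume $\varepsilon<1$. Apply Theorem~\ref{thm:w1} with $\delta=\varepsilon/4$. In the first case of that theorem, an $N^{1-\varepsilon}$-approximation to either size measure is at most $S^{\delta+(1+\delta)(1-\varepsilon)}<S^{1-\delta}$. In the second case, both measures are at least $S^{1-\delta}$. So the approximation would distinguish the two cases. For the last assertion, take $\delta=1/(C+2)$, so that $S^{\delta C}<S^{1-\delta}$.
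\end{proof}

\subsection{Learning with queries}

An exact learner is given the number $v$ of variables and a bound $s$ on the FBDD size of an unknown function. It may ask for values of the function. It may also propose hypotheses, and receives a counterexample whenever the hypothesis is wrong. It must eventually propose a correct hypothesis.

\begin{corollary}\label{cor:learning}
Suppose that FBDDs have an exact learner that runs in time $\poly(s,v)$ and uses decision-DNNF hypotheses. Then every problem in $\Wone$ has a bounded-error randomized fixed-parameter algorithm.
\end{corollary}
\begin{proof}
Let the running time be at most $(s+v)^C$, and put $\delta=1/(C+2)$. We solve the problem of Theorem~\ref{thm:w1} in randomized polynomial time. This suffices, because that theorem and Theorem~\ref{thm:klm} are proved by reductions. Run the learner on $F$ with $s=\lfloor S^\delta\rfloor$, for at most $(2S^\delta)^C$ steps. For large $S$, this number is less than $S^{1-\delta}$.

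Membership queries are answered from the given OBDD. For equivalence queries we use the method of \cite{BCW80}. Replace each decision node by $(1-x)g_0+xg_1$, where $x$ is its variable, and each AND node by a product. This turns a decision-DNNF into an arithmetic circuit for the unique multilinear polynomial that agrees with it on Boolean inputs. So equivalence with the OBDD can be tested, with exponentially small error, by evaluating both polynomials at a random point. A counterexample is found by fixing the variables one at a time while keeping the two polynomials different.

If $\fbdd(F)\le S^\delta$, the learner proposes a correct hypothesis within the time limit. If $\dec(F)\ge S^{1-\delta}$, it does not have enough time to write one down.
\end{proof}

\subsection*{Open questions}

Our results leave the following problems open.
\begin{itemize}
\item Is approximation within $N^{1-\varepsilon}$ also $\NP$-hard? From $\mathsf{P}\ne\NP$ alone, we obtain only a small fixed exponent.
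\item Does the same hardness hold for minimizing unrestricted deterministic DNNF circuits? Such a circuit can guess the class of the edge, so our lower bound does not apply to it.
\end{itemize}

\end{document}
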